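# On the translocation time of a driven polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a lattice polymer with $N$ bonds and no self-avoidance, threaded through a hole in a hard membrane and evolving under the heat-bath dynamics. A chemical potential difference of order $N^{-\alpha}$, with $\alpha\in[0,1)$, drives it through the hole. We prove that the translocation time is asymptotic to twice the sum of the initial distances from the monomers to the hole, measured in an explicit norm. At fixed drive, this establishes for this model the law $N^{1+\nu}$ predicted for a coil of size $N^\nu$. For an equilibrium coil the time is of order $N^{(3+\alpha)/2}$, and we identify its limiting distribution.

## 1. Introduction

The passage of a long polymer through a narrow pore is a basic model of transport across membranes. Its duration has been debated in the physics literature for more than twenty years, on the basis of scaling arguments and simulations. In this article we determine it for a microscopic model in any dimension.

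Fix $d\ge1$. A configuration is a sequence $x=(x_0,\dots,x_N)$ of points of $\mathbb Z^d$, called monomers, such that $x_i-x_{i-1}\in\{-1,0,1\}^d$. Coordinates are written as superscripts. The membrane is the hyperplane where the first coordinate vanishes, and the pore is the origin. We require that, for some integers $1\le s\le r\le N$ with $r\le s+1$,
$$
x_i^1<0\ \text{ for } i<s,\qquad x_i=0\ \text{ for } s\le i\le r,\qquad x_i^1>0\ \text{ for } i>r .
$$
Thus $s$ monomers lie on the *trans* side, one or two lie in the pore, and the others lie on the *cis* side. Let $\pi$ be the probability measure on configurations proportional to $e^{\mu s}$, where
$$
\mu=\mu_0N^{-\alpha},\qquad \mu_0>0,\quad \alpha\in[0,1).
$$
At rate one, each monomer is resampled from $\pi$ given all the others. This defines a reversible process $x(t)$ with generator $\mathcal L$. We start it from $r=1$ and set
$$
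\tau_k=\inf\{t\ge0:\ r(t)\ge k\}.
$$
The translocation time is $\tau_N$.

### 1.1. The translocation time

Define
$$
\Phi(a)=\prod_{p=1}^d\Big(\sqrt{4-3(a^p)^2}-1\Big),\qquad a\in[-1,1]^d .
$$
This function is log-concave and even in each coordinate. Hence $\{\Phi\ge e^{-\mu}\}$ is the unit ball of a norm on $\mathbb R^d$, which we denote by $\|\cdot\|_\mu$. The Euclidean norm is $|\cdot|$.

**Theorem 1.** *Let $\frac13+\frac\alpha6<\nu<1-\frac\alpha2$. Let the law of $x(0)$ be supported on $\{r=1\}$, and assume that:*

1. *the linearly interpolated paths $u\mapsto N^{-\nu}x_{uN}(0)$ are tight in $\mathcal C([0,1],\mathbb R^d)$;*
2. *the relative entropy of this law with respect to $\pi$ is $O(\mu N)$.*

*Then, in probability,*
$$
\frac{\sqrt\mu}{N^{1+\nu}}\ \max_{1\le k\le N}\Big|\tau_k-2\sum_{i=1}^k\|x_i(0)\|_\mu\Big|\longrightarrow0 .
$$

For $\alpha=0$ the second assumption always holds, because $\min\pi\ge e^{-CN}$. The theorem then applies to any initial coil with a non-zero continuous limit shape at scale $N^\nu$, $\nu\in(1/3,1)$, and $\tau_N$ is of order $N^{1+\nu}$.

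Let us place this result in the literature. The early theories of Sung and Park [18] and Muthukumar [14] treat both parts of the chain as being at equilibrium. Kantor and Kardar [12] argued that this fails for long chains, and proposed the law $N^{1+\nu}/\mu$. Vocks, Panja, Barkema and Ball [20] disputed it and proposed the exponent $(1+2\nu)/(1+\nu)$, which is $4/3$ at $\nu=1/2$. The tension propagation theory, initiated by Sakaue [17] and developed in [15, 11], supports $1+\nu$. Saito and Sakaue [16] predicted within this theory that, at strong drive, the fluctuations of $\tau_N$ come from the initial coil. Theorem 1 confirms these last two predictions for the present model and provides the constant. We know of no earlier proof for a microscopic model.

Much of that debate concerns self-avoiding chains. Our dynamics has no excluded volume, although the initial coil may be swollen, and the self-avoiding dynamics remains open.

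### 1.2. The equilibrium coil

Let $R$ be a process on $[0,1]$ with $d$ independent coordinates: the first is a Brownian meander and the others are standard Brownian motions.

**Corollary 2.** *Start from $\pi(\,\cdot\mid r=1)$. The following convergences hold in law, for the uniform topology in $u\in(0,1]$. If $\alpha=0$,*
$$
N^{-3/2}\,\tau_{\lceil uN\rceil}\Longrightarrow\sqrt{8/3}\int_0^u\|R(v)\|_{\mu_0}\,dv .
$$
*If $\alpha\in(0,1)$,*
$$
\sqrt\mu\,N^{-3/2}\,\tau_{\lceil uN\rceil}\Longrightarrow\sqrt2\int_0^u|R(v)|\,dv .
$$

In particular the time is not concentrated, and at weak drive it is proportional to $\mu^{-1/2}$ rather than $\mu^{-1}$. At the excluded value $\alpha=1$, the scale $N^{(3+\alpha)/2}$ meets the relaxation time $N^2$ of a free chain.

The closest mathematical works are those of Lacoin [13], on a Stefan problem for polymer pinning dynamics, and of Dembo and Tsai [3], on a critical front whose motion reflects the initial fluctuations. As in [13], we follow the decrease of an area. The main task is to find the rate of this decrease, that is, the tension at the pore.

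A piece of chain with mean bond vector $a$ has a density $3^{-d}\Phi(a)$ of zero bonds. Moving a zero bond from the cis side to the trans side multiplies $\pi$ by $e^\mu$. Since the trans side is slack, this suggests $\Phi(a)=e^{-\mu}$, that is, $\|a\|_\mu=1$ next to the pore. At weak drive this relation is of second order in $a$, and it has to be proved next to a wall. We do so with the entropy method of Guo, Papanicolaou and Varadhan [8] and a multiscale replacement in the spirit of the second-order Boltzmann–Gibbs principle of Gonçalves and Jara [7].

Section 2 collects preliminary bounds. Section 3 establishes the replacement lemma, and Section 4 identifies the tension. The main results are proved in Section 5. Two technical estimates are left to the Appendix.

## 2. Preliminary bounds

We write $\|\cdot\|=\|\cdot\|_\mu$ and $q=3^{-d}$. Constants $c,C$ do not depend on $N$, which is taken large. Fix $K\ge1$ and a small $\epsilon>0$, and set
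$$
T_N=\frac{N^{1+\nu}}{\sqrt\mu},\qquad T=KT_N,\qquad \ell=\Big\lfloor\frac{N^{\nu-\epsilon}}{\sqrt\mu}\Big\rfloor,\qquad \zeta=T^{1/4}\log^2N .
$$
The conditions on $\nu$ imply $\nu>\alpha/2$. They allow us to choose $\epsilon$ so that
$$
\mu\ell\ge N^\epsilon,\qquad \zeta\le N^{-\epsilon}\sqrt\mu\,\ell,\qquad N^\nu/\sqrt\mu\le N^{1-\epsilon}. \tag{1}
$$
In particular $T\le N^2$, $\ell=o(N)$ and $1/\ell=o(\mu)$.

**Lemma 3.** *We have $c|a|\le\sqrt\mu\,\|a\|\le C|a|$ on $\mathbb R^d$. For $a\in[-1,1]^d$, we have $c|a|^2\le1-\Phi(a)\le|a|^2$, and*
$$
\begin{aligned}
\mu(1-\|a\|)\le e^\mu\Phi(a)-1&\le C\mu(1-\|a\|)&&\text{if }\|a\|\le1,\\
e^\mu\Phi(a)-1&\le-c\mu(\|a\|-1)&&\text{if }\|a\|\ge1 .
\end{aligned}
$$

*Proof.* The bounds on $1-\Phi$ follow from $\frac34v^2\le2-\sqrt{4-3v^2}\le v^2$, and they give the comparison of norms.

For $a\ne0$, put $b=a/\|a\|$, so that $\Phi(b)=e^{-\mu}$. By convexity, $-\log\Phi(a)$ is at most $\mu\|a\|$ when $\|a\|\le1$, and at least $\mu\|a\|$ when $\|a\|\ge1$. As $\mu\|a\|\le C$, this gives two of the remaining inequalities. The third follows from $|\nabla\Phi(a)|\le C|a|$ and $|b|\le C\sqrt\mu$. ∎

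### 2.1. The occupation measure

Let $\mathcal E$ be the Dirichlet form of $\mathcal L$. For an event $E$ depending on $x(0)$ and for $k\le N$, define
$$
\mathfrak m_{E,k}(F)=\frac1T\,\mathbb E\Big[\mathbf 1_E\int_0^{T\wedge\tau_k}F(x(t))\,dt\Big]+N^{-10}\pi(F).
$$
We write $\mathfrak m$ for this measure when $E$ is the whole space and $k=N$. It has mass at most $2$, and it dominates every $\mathfrak m_{E,k}$.

**Lemma 4.** *The density $g$ of $\mathfrak m_{E,k}$ with respect to $\pi$ satisfies $\mathcal E(\sqrt g)\le\mathcal D:=C\mu N/T_N$.*

*Proof.* Put $\varepsilon_0=N^{-10}$. Let $f_t$ be the density of the law at time $t$, restricted to $E\cap\{t<\tau_k\}$, and let $g_t=f_t+\varepsilon_0$. By reversibility, $\partial_tg_t=\mathcal Lg_t$ on $\{r<k\}$, while $g_t=\varepsilon_0$ elsewhere. The non-negative quantity
$$
H_t=\pi\big(g_t\log(g_t/\varepsilon_0)-g_t+\varepsilon_0\big)
$$
therefore satisfies $\dot H_t=-\mathcal E(g_t,\log g_t)\le-4\mathcal E(\sqrt{g_t})$. The entropy assumption gives $H_0\le C\mu N+C\log N\le C\mu N$. We integrate in time and use the convexity of $g\mapsto\mathcal E(\sqrt g)$. ∎

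By (1),
$$
\ell\mathcal D\le CN^{-\epsilon}\mu,\qquad \sqrt{\mathcal D}\le CN^{-\epsilon}\mu . \tag{2}
$$

Every allowed move of one monomer has rate at least $c$ and changes $\pi$ by a bounded factor. Suppose that a map $\Gamma$, defined on some set of configurations, is realised by at most two moves of monomers with indices in $[s-1,r+1]$. Each transition is then used by a bounded number of starting points, so that
$$
\sum_x\pi(x)\big(\sqrt{g(\Gamma x)}-\sqrt{g(x)}\big)^2\le C\mathcal D . \tag{3}
$$
For instance, two such moves lead from $\{r=N-1\}$ to $\{r=N\}$: if the pore is full, first move $x_s$ onto $x_{s-1}$; then move $x_N$ to the origin. The density of $\mathfrak m$ equals $N^{-10}$ on $\{r=N\}$, whence
$$
\mathfrak m(r\ge N-1)\le C\mathcal D+CN^{-10}=o(\mu). \tag{4}
$$

### 2.2. A maximum principle

Set $(\Delta v)_i=\frac12(v_{i-1}+v_{i+1})-v_i$ for $0<i<N$, with $(\Delta v)_0=v_1-v_0$ and $(\Delta v)_N=v_{N-1}-v_N$. This operator is symmetric for the sum $\sum'$ in which the two end terms are halved.

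Consider an update of a cis monomer $i>r+1$. Its coordinates are resampled independently. Let $a,b$ be the values of one coordinate at the two neighbours, with $b=a$ at a free end. The new value is uniform on the integers of $[a\vee b-1,\,a\wedge b+1]$, intersected with $[1,\infty)$ for the first coordinate. Its mean is
$$
\frac{a+b}2+\frac12(2-a\vee b)_+\ \text{ for the first coordinate},\qquad\frac{a+b}2\ \text{ for the others}. \tag{5}
$$
The trans side is symmetric, and monomers with $s-1\le i\le r+1$ lie in $\{-1,0,1\}^d$. Writing $F_i=\mathcal Lx_i-(\Delta x)_i$, we obtain:
$$
F_i^p=0\ \text{ whenever }|x_i^p|>2;\qquad F_i\in\mathbb R_+e_1\ \text{ for }i>r+1 . \tag{6}
$$

**Lemma 5.** *On an event $\mathcal G$ of probability at least $1-N^{-10}$, there are Lipschitz functions $V_i:[0,T]\to\mathbb R_+$ such that $\dot V\le\Delta V$ almost everywhere, $V_i(0)\le\|x_i(0)\|$, and at all times*
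$$
\big|V_i-\|x_i\|\big|\le C\zeta/\sqrt\mu\ \text{ for all }i,\qquad V_i=0\ \text{ for }i\le r .
$$
*In particular, on $\mathcal G$ and up to time $T$,*
$$
\max_{i\le r}|x_i|\le C\zeta,\qquad\max_i|x_i|\le C\big(\max_i|x_i(0)|+\zeta\big). \tag{7}
$$

*Proof.* Let $M_i$ be the martingale part of $x_i$, and let $Z(t)=\int_0^te^{(t-t')\Delta}dM(t')$. Let $\mathcal G$ be the event that $|Z_i^p(t)|\le\zeta-2$ for all $i,p$ and $t\le T$. Its probability is estimated in Appendix A.2.

The process $Y=x-Z$ is Lipschitz in time and solves $\dot Y=\Delta Y+F$. Put $U_i^p=(|Y_i^p|-\zeta)_+$. On $\mathcal G$, if $U_i^p>0$ then $|x_i^p|>2$, so that $F_i^p=0$. By convexity, $\dot U^p\le\Delta U^p$ almost everywhere.

Set $V_i=\|U_i\|$. The norm is convex, and non-decreasing in each coordinate on $\mathbb R_+^d$. Hence $\dot V\le\Delta V$, and the two comparisons with $\|x_i\|$ hold.

We have $V_i=0$ for $s-1\le i\le r+1$. Consequently $V_i\mathbf 1_{\{i<s\}}$ is continuous in time and is again a subsolution. It vanishes at time $0$, hence at all times. Finally, (7) follows from the maximum principle and Lemma 3. ∎

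## 3. The replacement lemma

An *arm* of length $n$ is a path $y_0=0,y_1,\dots,y_n$ with steps in $\{-1,0,1\}^d$ and $y_j^1\ge1$ for $j\ge1$. We write $a_j=y_j/j$. A configuration has a cis arm $y_j=x_{r+j}$ of length $N-r$, and a trans arm $y'_j=-x_{s-j}$ of length $s$. Given $s$ and $r$, these arms are independent and uniform under $\pi$.

Let $\mathcal N_n(y)$ be the number of arms of length $n$ ending at $y$. Let $3^{dn}\mathsf p_n$ be the total number of arms of length $n$. Put $\kappa_n=\mathsf p_{n-1}/\mathsf p_n$ for $n\ge2$, and $\kappa_1=0$. The next lemma is proved in Appendix A.1.

**Lemma 6.** *We have $\mathsf p_n\asymp n^{-1/2}$. Uniformly over $n\ge2$ and over the possible endpoints $y$,*
$$
1\le\kappa_n\le1+\frac Cn,\qquad\frac{\mathcal N_{n-1}(y)}{\mathcal N_n(y)}=q\,\Phi(y/n)+O(1/n).
$$

Let $h=\mathbf 1_{\{y_1=y_2\}}$ and $h'=\mathbf 1_{\{y'_1=y'_2\}}$, with value $0$ on arms of length less than $2$. Deleting the zero step shows that, for a uniform arm of length $n\ge2$, the mean of $h$ is $q\kappa_n$. Given $y_n=y$, it is $\mathcal N_{n-1}(y)/\mathcal N_n(y)$.

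### 3.1. Estimates on a block

A *block* of length $n\in[2,N]$ is one of the following sets:

- a *pinned* block consists of all arms of length $n$ with a given endpoint, and we put $\bar a=y_n/n$;
- a *free* block consists of all arms of length $n$, and we put $\bar a=0$.

Let $\langle\cdot\rangle$ be the uniform average on the block. The block dynamics resamples each coordinate of each non-fixed point at rate one. For a function $g\ge0$ on the block, write $m=\langle g\rangle$, and let $\mathsf e$ be the Dirichlet form of $\sqrt g$ for this dynamics.

**Lemma 7.** *There is $C_0$ such that, with $\vartheta=C_0\log N/\sqrt n$ and for $n/2\le j\le n$,*
$$
\langle|g-m|\rangle\le Cn\sqrt{m\mathsf e}, \tag{8}
$$
$$
\big\langle g\,(|a_j-\bar a|-\vartheta)_+^2\big\rangle\le Cn\mathsf e+N^{-16}m . \tag{9}
$$

We use the monotone coupling of Wilson [21], in the presence of a wall as in Caputo, Martinelli and Toninelli [2]. The passage from contraction to a bound in terms of the Dirichlet form is related to the work of Fathi and Shu [5].

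*Proof.* The coordinates evolve independently. Let $z=(z_0,\dots,z_n)$ be one of them. The endpoints of the resampling interval are non-decreasing in the neighbouring values, so two ordered copies $z\le z'$ can be coupled to remain ordered. The wall term in (5) is non-increasing. Hence $v_i(t)=\mathbb E[z'_i(t)-z_i(t)]$ satisfies
$$
v_j(t)\le\sum_iP^0_t(j,i)\,v_i(0), \tag{10}
$$
where $P^0$ is the kernel of the rate-one simple random walk, killed at $0$ and either killed or reflected at $n$.

The lifetime of this walk has an exponential tail of rate $c/n^2$. Applying (10) to the maximal and minimal paths shows that the spectral gap is at least $c/n^2$. Since $\langle|g-m|\rangle\le4\sqrt{m\operatorname{Var}(\sqrt g)}$, we get (8).

We turn to (9). Let $\xi=\pm(z_j-\langle z_j\rangle)$ and $G(z)=\int_0^\infty\mathbb E_z[\xi(t)]\,dt$. The generator of the block dynamics maps $G$ to $-\xi$. The killed walk spends an expected time at most $2n$ at any site, so (10) shows that $G$ changes by at most $4n$ in one transition.

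Set $u(\Theta)=\langle g(\xi-\Theta)_+^2\rangle$. For $\Theta\ge0$ and $\phi=(\xi-\Theta)_+$, we have $u(\Theta)\le\langle g\phi\xi\rangle$, and this is the Dirichlet form of the pair $(g\phi,G)$. Along a transition, with primes denoting the new values,
$$
g'\phi'-g\phi=\frac{g+g'}2(\phi'-\phi)+\frac{\phi+\phi'}2(g'-g).
$$
The first term is non-zero only if site $j$ is updated and both values of $\xi$ exceed $\Theta-2$. In the second term, $(\phi+\phi')/2$ is bounded by $(\xi-\Theta+2)_+$ evaluated at either end of the transition. The total jump rate of $z$ is at most $n$, so the Cauchy–Schwarz inequality yields
$$
u(\Theta)\le Cn\,\langle g\mathbf 1_{\{\xi>\Theta-2\}}\rangle+C\sqrt{n^3\mathsf e\,u(\Theta-2)} .
$$
With $\Theta_0=C_1\sqrt n$ and $C_1$ large, this implies
$$
u(\Theta)\le\tfrac12u(\Theta-\Theta_0)+Cn^3\mathsf e .
$$
We start from $u(0)\le4N^2m$ and iterate $\lceil40\log N\rceil$ times. This gives $u(\Theta)\le Cn^3\mathsf e+N^{-20}m$ for $\Theta\ge C\sqrt n\log N$.

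It remains to locate $\langle z_j\rangle$. Without the wall, Hoeffding's inequality [9] bounds the probability that $|z_j-j\bar a^p|>\lambda$ by $2e^{-\lambda^2/2j}$, where $p$ is the coordinate under consideration. In the pinned case we use its version for sampling without replacement, conditionally on the multiset of steps. The wall conditions this law on an event of probability at least $c/n$, by the ballot formula of Appendix A.1. Therefore $|\langle z_j\rangle-j\bar a^p|\le C\sqrt{n\log N}$. Summing over signs and coordinates, and dividing by $j^2$, gives (9). ∎

**Lemma 8.** *On any block,*
$$
\big|\langle gh\rangle-m\langle h\rangle\big|\le C\log^4N\,\Big[(1+\sqrt n\,|\bar a|)\sqrt{m\mathsf e}+n\mathsf e\Big]+N^{-6}m .
$$

*Proof.* For $2\le j\le n$, let $\rho_j=\langle h\mid y_j,\dots,y_n\rangle$. By Lemma 6, $\rho_j=q\Phi(a_j)+O(1/j)$.

**Step 1: One scale.** Suppose $j\ge n/2$, and put $\delta=(|a_j-\bar a|-\vartheta)_+$. Since $\Phi$ is smooth and $\nabla\Phi(0)=0$, we can write $\rho_j-q\Phi(\bar a)=F_1+F_2$ with
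$$
|F_1|\le C(\vartheta^2+|\bar a|\vartheta),\qquad|F_2|\le C(|\bar a|\delta+\delta^2).
$$
We bound $\langle(g-m)F_1\rangle$ by (8). We bound $\langle g|F_2|\rangle$ and $m\langle|F_2|\rangle$ by (9), applied to $g$ and to a constant function. As $\langle\rho_j\rangle=\langle h\rangle$, the result is
$$
\big|\langle g\rho_j\rangle-m\langle h\rangle\big|\le C\log^2N\,\Big[(1+\sqrt n\,|\bar a|)\sqrt{m\mathsf e}+n\mathsf e\Big]+N^{-7}m . \tag{11}
$$

**Step 2: Summing the scales.** Put $n_0=n$ and $n_{i+1}=\lceil n_i/2\rceil$, until the value $2$ is reached. Conditioning on $y_{n_i},\dots,y_n$ splits the block into pinned blocks of length $n_i$, whose Dirichlet forms have average at most $\mathsf e$. Applying (9) in each of them gives
$$
\langle g|a_{n_{i+1}}-a_{n_i}|^2\rangle^{1/2}\le C\log N\sqrt{m/n_i}+C\sqrt{n_i\mathsf e}.
$$
The same bound with $i=0$ controls $a_n-\bar a$. Summing the geometric series, we obtain
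$$
\langle g|a_{n_i}|^2\rangle^{1/2}\le|\bar a|\sqrt m+C\log N\sqrt{m/n_i}+C\sqrt{n\mathsf e}.
$$
Next, (11) in each of the smaller blocks and the Cauchy–Schwarz inequality give
$$
\big|\langle g(\rho_{n_{i+1}}-\rho_{n_i})\rangle\big|\le C\log^2N\,\Big[\sqrt{\mathsf e}\,\big\langle g(1+n_i|a_{n_i}|^2)\big\rangle^{1/2}+n\mathsf e\Big]+N^{-7}m .
$$
We insert the previous bound and sum over the $O(\log N)$ scales. Two end terms remain. The term $\rho_n-\langle h\rangle$ is covered by (11) with $j=n$. The term $h-\rho_2$ is covered by (8) on blocks of length $2$. ∎

### 3.2. Replacement under the occupation measure

**Proposition 9.** *The following estimates hold uniformly over functions $\phi$ of the configuration with values in $[0,1]$.*

1. *Let $\ell\le n\le2\ell$. If $\phi$ vanishes for $r>N-n$ and does not depend on $y_1,\dots,y_{n-1}$, then*
$$\mathfrak m(\phi h)=q\,\mathfrak m\big(\phi\,\Phi(a_n)\big)+o\big(\mu+\mathfrak m(\phi|a_n|^2)\big).$$
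2. *If $\phi$ depends only on $r$ and vanishes for $r\le N-3\ell$, then*
$$\mathfrak m(\phi h)\ge q\,\mathfrak m(\phi)-o(\mu).$$
3. *If $\phi$ depends on the trans arm only through $s$, then*
$$\mathfrak m(\phi h')=q\,\mathfrak m(\phi\,\kappa_s)+o(\mu).$$

*Proof.* Partition the support of $\phi$ into blocks of length at most $3\ell$ by fixing $s$, $r$ and all monomers outside the block. Transitions of the block dynamics are allowed moves of the polymer. The sum of the quantities $\mathsf e$, weighted by the $\pi$-masses of the blocks, is therefore at most $C\mathcal D$. By Lemma 8, replacing $h$ or $h'$ with its block average costs at most
$$
C\log^4N\,\Big[\sqrt{\mathcal D}+\sqrt{\ell\mathcal D\;\mathfrak m(\phi|\bar a|^2)}+\ell\mathcal D\Big]+2N^{-6}.
$$
By (2), this is $o(\mu+\mathfrak m(\phi|\bar a|^2))$.

For the first statement, use pinned blocks of length $n$ and Lemma 6. For the second, use the whole cis arm as a free block. Its average is at least $q$, and arms of length less than $2$ are negligible by (4).

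For the third, the case $s=1$ is trivial. If $2\le s\le\ell$, use the whole trans arm as a free block. If $s>\ell$, use pinned blocks of length $\ell$. On these, the average of $h'$ is $q\kappa_s+O(|\bar a|^2+1/\ell)$. By (7) and (1), the integral of $|\bar a|^2$ is at most $C\zeta^2/\ell^2+CN^{-10}=o(\mu)$. ∎

## 4. The tension at the pore

On $\{h=1\}$, define $\Gamma x$ by moving monomer $r+1$ to the origin and monomer $s$ onto monomer $s-1$. If the pore is full, we perform these two moves in the opposite order. The map $\Gamma$ deletes a zero step from the cis arm and inserts one in the trans arm. It is a bijection onto $\{h'=1,\ r<N\}$, it increases $s$ and $r$ by one, and it multiplies $\pi$ by $e^\mu$.

**Lemma 10.** *Uniformly over $|\phi|\le1$,*
$$
e^\mu\,\mathfrak m(h\;\phi\circ\Gamma)=\mathfrak m(h'\phi)+o(\mu).
$$

*Proof.* Let $g$ be the density of $\mathfrak m$. After a change of variables, the difference of the two integrals is at most
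$$
e^\mu\sum_{x:\,h(x)=1}\pi(x)\,|g(\Gamma x)-g(x)|+N^{-10}.
$$
By (3) and the Cauchy–Schwarz inequality, the sum is $O(\sqrt{\mathcal D})$. We conclude with (2). ∎

**Proposition 11.** *There is an integer $n=n(N)\in[\ell,2\ell)$ such that the following three quantities tend to zero:*
$$
\mathfrak m(r>N-3\ell),\qquad\mathfrak m\big((1-\|a_n\|)_+\mathbf 1_{\{r\le N-3\ell\}}\big),\qquad\mathfrak m\big((\|a_n\|-1)_+\mathbf 1_{\{3\ell\le r\le N-3\ell\}}\big).
$$

*Proof.* We apply Lemma 10 to three test functions.

**Step 1: The end of the chain.** Take $\phi=\mathbf 1_{\{r>N-3\ell\}}$, so that $\phi\circ\Gamma\ge\phi$. On its support, $\kappa_s=1+O(1/N)=1+o(\mu)$. Parts 2 and 3 of Proposition 9 give $(e^\mu-1)\,\mathfrak m(\phi)\le o(\mu)$, which is the first claim.

**Step 2: The chain is taut.** Fix $\delta\in(0,1/2)$. Let $\psi(v)=1\wedge\big((1-\delta-v)_+/\delta\big)$, and put
$$
\theta=1\wedge\frac{(N-2\ell-r)_+}{\ell},\qquad\bar\psi=\frac1\ell\sum_{n=\ell}^{2\ell-1}\psi(\|a_n\|).
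$$
We have $a_n\circ\Gamma=(1+1/n)\,a_{n+1}$. The sum over $n$ therefore telescopes, and
$$
(\theta\bar\psi)\circ\Gamma=\theta\bar\psi+O_\delta(1/\ell).
$$

A further weight is needed when the trans arm is short. Define $\gamma_1=0$ and $\gamma_{s+1}=1+\kappa_s\gamma_s$, so that $\gamma_{s+1}=\sum_{j=1}^s\mathsf p_j/\mathsf p_s\le Cs$. Let $\beta_s=1\wedge(\eta\mu\gamma_s)$. For $\eta=\eta(\delta)$ small enough, we claim that
$$
(1+\delta\mu)\beta_{s+1}-\kappa_s\beta_s\ge\eta\mu\qquad\text{for all }s\ge1 . \tag{12}
$$
If $\eta\mu\gamma_{s+1}\le1$, this follows from the recursion. Otherwise $\beta_{s+1}=1$ and $1/s\le C\eta\mu$. Then $\kappa_s\beta_s\le1+C'\eta\mu$, and (12) holds as soon as $(C'+1)\eta\le\delta$.

Now take $\phi=\beta_s\theta\bar\psi$. Wherever $\psi(\|a_n\|)>0$, Lemma 3 gives $|a_n|^2\le C\mu$ and $e^\mu\Phi(a_n)\ge1+\delta\mu$. We apply part 1 of Proposition 9 for each $n$ on the left side of Lemma 10, and part 3 on the right side. This yields
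$$
(1+\delta\mu)\,\mathfrak m(\beta_{s+1}\theta\bar\psi)\le\mathfrak m(\kappa_s\beta_s\theta\bar\psi)+o(\mu).
$$
By (12), $\mathfrak m(\theta\bar\psi)\to0$.

Since $\psi=1$ on $[0,1-2\delta]$, the average over $n\in[\ell,2\ell)$ of the second quantity in the statement is at most $4\delta+o(1)$. As $\delta$ is arbitrary, this average tends to zero. We choose $n$ to minimise that quantity.

**Step 3: The chain is not overstretched.** Take $\phi=\theta\cdot\big(1\wedge(r-2\ell)_+/\ell\big)$. Then $\phi\circ\Gamma=\phi+O(1/\ell)$, and $\kappa_s=1+O(1/\ell)$ on the support of $\phi$. Parts 1 and 3 of Proposition 9 give
$$
\mathfrak m\big(\phi\,(e^\mu\Phi(a_n)-1)\big)=o\big(\mu+\mathfrak m(\phi|a_n|^2)\big).
$$
Since $1-e^\mu\Phi(a)\ge c|a|^2-C\mu$, we first deduce that $\mathfrak m(\phi|a_n|^2)\le C\mu$. The right side is thus $o(\mu)$, and Lemma 3 gives
$$
\mathfrak m\big(\phi(\|a_n\|-1)_+\big)\le C\,\mathfrak m\big(\phi(1-\|a_n\|)_+\big)+o(1).
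$$
This tends to zero by Steps 1 and 2. ∎

## 5. Proof of the main results

Put $S_k=2\sum_{i=1}^k\|x_i(0)\|$. Fix a compact set $\mathcal K\subset\mathcal C([0,1],\mathbb R^d)$, and let $E$ be the event that the rescaled initial path belongs to $\mathcal K$. By tightness it suffices to work on $E$. From now on, constants may depend on $\mathcal K$. We choose $K$ so that $S_N\le T/2$ on $E$. By (7),
$$
\max_i|x_i(t)|\le CN^\nu\qquad\text{on }E\cap\mathcal G,\ \text{for }t\le T . \tag{13}
$$
Fix $u\in(0,1]$ and $k=\lceil uN\rceil$, and let $n$ be given by Proposition 11.

### 5.1. The upper bound

Fix a small $\delta>0$. Call a configuration *taut* if $r\le N-3\ell$ and $\|a_n\|\ge1-\delta$. By Proposition 11, the expected time spent before $T\wedge\tau_k$ in configurations that are not taut is $o(T)$.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,u+\delta]$ and to $0$ beyond $u+2\delta$. Write $\chi_i=\chi(i/N)$. Put $H=(1-2\delta)n$, and define $\Psi$ by $\Psi(0)=0$ and $\Psi'(v)=1\wedge(v/H)$. On $E\cap\mathcal G$, consider
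$$
Q(t)=\sum\nolimits'\chi_i\,\Psi(V_i(t))\ge0 .
$$
With $B(v,v')=\Psi(v')-\Psi(v)-\Psi'(v)(v'-v)\ge0$, Lemma 5 gives
$$
\dot Q\le\sum\nolimits'(\Delta\chi)_i\Psi(V_i)-\frac12\sum_{i<N}\Big[\chi_iB(V_i,V_{i+1})+\chi_{i+1}B(V_{i+1},V_i)\Big].
$$
The first sum is $O_\delta(N^{\nu-1}/\sqrt\mu)=o(1)$.

Suppose that $t<\tau_k$ and that $x(t)$ is taut. Then $\chi_i=1$ on $[r,r+n]$ and $V_r=0$. Moreover $V_{r+n}\ge H$, because $\zeta/\sqrt\mu=o(n)$. Since
$$
B(v,v')+B(v',v)\ge\frac{(v\wedge H-v'\wedge H)^2}{H},
$$
the Cauchy–Schwarz inequality along these $n$ bonds gives
$$
\dot Q\le-\frac H{2n}+o(1)=-\frac{1-2\delta}2+o(1).
$$
At all other times, $\dot Q\le o(1)$. As $Q(0)\le S_k/2+C\delta T_N$, the time spent in taut configurations before $T\wedge\tau_k$ is at most $S_k+C\delta T_N+o(T)$. Recalling that $S_k\le T/2$ and that $\delta$ is arbitrary, we conclude that
$$
\mathbb P\big(E,\ \tau_k>S_k+\delta T_N\big)\longrightarrow0\qquad\text{for every }\delta>0 . \tag{14}
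$$

### 5.2. The lower bound

Fix $\delta>0$. Divide $[0,u]$ into finitely many intervals $J$ on which each function in $\mathcal K$ oscillates by at most $\delta$. Partition $\mathcal K$ into finitely many Borel sets of diameter at most $\delta$. Let $E'\subset E$ be the event corresponding to one of them, and write $\mathfrak m'=\mathfrak m_{E',k}$.

For each $J$, choose $v_J$ with $v_J^1\ge0$ such that $|N^{-\nu}x_i(0)-v_J|\le2\delta$ on $E'$, whenever $i\ge1$ and $i/N\in J$. The norm is even in each coordinate, so there is a vector $\lambda_J$ with
$$
\lambda_J\cdot v_J=\|v_J\|,\qquad\lambda_J\cdot a\le\|a\|\ \text{ for all }a,\qquad\lambda_J^1\ge0 .
$$
By Lemma 3, $|\lambda_J|\le C/\sqrt\mu$. Let $\chi_J$ be smooth, with values in $[0,1]$, compactly supported in the interior of $J$, and of integral at least $(1-\delta)|J|$. Set
$$
\lambda_i=\sum_J\chi_J(i/N)\,\lambda_J,\qquad\mathcal A(x)=\sum_{i>r}\lambda_i\cdot x_i .
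$$
On $E'$ we have $\mathcal A(x(0))\ge S_k/2-C\delta T_N$ and $\mathcal A(x(\tau_k))=0$. We claim that
$$
-\mathfrak m'(\mathcal L\mathcal A)\le\tfrac12\,\mathfrak m'(1)+o(1). \tag{15}
$$

For $1\le j<n$, write
$$
\mathcal L\mathcal A=I_j+\sum_{i>r+j}\lambda_i\cdot\mathcal Lx_i ,
$$
where $I_j$ is the contribution of the moves of monomers $r,\dots,r+j$. Among the transitions that change $\mathcal A$, those counted in $I_j$ form a set that is stable under reversal. Their total rate is at most $n$, and each changes $\mathcal A$ by $O(\mu^{-1/2})$. Symmetrising and using Lemma 4, we get
$$
|\mathfrak m'(I_j)|\le C\sqrt{n\mathcal D/\mu}=o(1).
$$

For the remaining sum, (6) and $\lambda_i^1\ge0$ allow us to bound $\lambda_i\cdot\mathcal Lx_i$ from below by $\lambda_i\cdot(\Delta x)_i$. Two summations by parts then give
$$
\sum_{i>r+j}\lambda_i\cdot\mathcal Lx_i\ge-\frac12\big(\lambda_{r+j+1}\cdot x_{r+j+1}-\lambda_{r+j}\cdot x_{r+j}\big)-\frac{C_\delta\max_i|x_i|}{N\sqrt\mu},
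$$
where terms with index larger than $N$ are zero. The last term has $\mathfrak m'$-integral $o(1)$, by (13) and (1).

We average over $1\le j<n$. The main term telescopes to
$$
-\frac{\lambda_{r+n}\cdot x_{r+n}}{2(n-1)}+O\Big(\frac1{n\sqrt\mu}\Big).
$$
The coefficients $\lambda_i$ vanish within distance $c_\delta N$ of both ends. Hence
$$
\lambda_{r+n}\cdot x_{r+n}\le n\,\|a_n\|\,\mathbf 1_{\{3\ell\le r\le N-3\ell\}} .
$$
Since $\mathfrak m'\le\mathfrak m$, the third estimate of Proposition 11 proves (15).

Dynkin's formula and (15) yield
$$
\mathbb E\Big[\mathbf 1_{E'}\big(\mathcal A(x(0))-\mathcal A(x(T\wedge\tau_k))\big)\Big]\le\tfrac12\,\mathbb E\big[\mathbf 1_{E'}\,(T\wedge\tau_k)\big]+o(T).
$$
The terminal value of $\mathcal A$ vanishes unless $\tau_k>T$. Its contribution is therefore $o(T)$, by (13) and (14). Summing over the events $E'$ and letting $\delta$ tend to zero, we obtain
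$$
\mathbb E\big[\mathbf 1_E\,(T\wedge\tau_k-S_k)\big]\ge-o(T). \tag{16}
$$

### 5.3. Conclusion

*Proof of Theorem 1.* By (14), the positive part of $\mathbf 1_E(T\wedge\tau_k-S_k)$ has expectation $o(T)$. By (16), so does the negative part. Using (14) once more, $\mathbf 1_E(\tau_k-S_k)/T_N$ tends to zero in probability for each fixed $u$.

The times $\tau_k$ are non-decreasing in $k$, and $|S_{k'}-S_k|\le CT_N|k'-k|/N$ on $E$. A finite grid of values of $u$ therefore gives uniformity in $k$. Finally, $\mathcal K$ can be chosen so that $\mathbb P(E)$ is arbitrarily close to one. ∎

*Proof of Corollary 2.* We apply Theorem 1 with $\nu=1/2$, which is allowed for every $\alpha\in[0,1)$. The total weight of all configurations is at most $2Ne^{\mu N}3^{dN}$, while the weight of $\{r=1\}$ is $e^\mu3^{dN}\mathsf p_1\mathsf p_{N-1}$. The relative entropy is thus $-\log\pi(r=1)\le\mu N+C\log N$.

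The coordinates of the initial cis arm are independent centred walks with step variance $2/3$, the first being conditioned to stay positive. After diffusive rescaling, a centred walk with finite variance conditioned to stay positive converges to the Brownian meander [10, 1]. With Donsker's theorem, the rescaled initial path converges in law to $\sqrt{2/3}\,R$. This settles the case $\alpha=0$.

For $\alpha>0$, the expansion $-\log\Phi(a)=\frac34|a|^2+O(|a|^4)$ shows that $\sqrt\mu\,\|a\|_\mu\to\frac{\sqrt3}2|a|$ uniformly on compact sets. The limiting constant is $2\cdot\frac{\sqrt3}2\cdot\sqrt{2/3}=\sqrt2$. ∎

## Appendix

### A.1. Counting arms

*Proof of Lemma 6.* Let $W_n(y)$ be the number of one-dimensional paths from $0$ to $y$ with $n$ steps in $\{-1,0,1\}$. The ballot formula, a consequence of the cycle lemma [4], states that for $y\ge1$ a fraction $y/n$ of these paths is strictly positive at all times $1,\dots,n$. Hence
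$$
\mathcal N_n(y)=\frac{y^1}n\prod_{p=1}^dW_n(y^p). \tag{17}
$$
Let $X_n$ be the walk with steps uniform on $\{-1,0,1\}$. The same formula gives
$$
\mathsf p_n=\frac{\mathbb E[(X_n)_+]}n\asymp n^{-1/2},\qquad\mathsf p_{n-1}-\mathsf p_n=\frac{\mathbb P(X_{n-1}=1)}{3(n-1)}=O(n^{-3/2}).
$$
This proves the bounds on $\kappa_n$.

Now fix $y\in\mathbb Z$ with $|y|\le n$. Let $k_0,k_+,k_-$ be the numbers of steps of each type in a uniform path from $0$ to $y$. Their law is proportional to $1/(k_0!\,k_+!\,k_-!)$. Exchanging two zero steps for an up step and a down step shows that, for every function $F$,
$$
\mathbb E[k_0(k_0-1)F(k_0-2)]=\mathbb E[k_+k_-F(k_0)].
$$
Put
$$
D(k_0)=k_0(k_0-1)-k_+k_-=k_0(k_0-1)-\tfrac14\big((n-k_0)^2-y^2\big).
$$
The choices $F=1$ and $F(k_0)=k_0$ give $\mathbb E[D]=0$ and $\mathbb E[k_0D]\le2n^2$. Distinct values of $k_0$ have the same parity, so the difference quotients of $D$ between them are at least $n/2$. Therefore $\operatorname{Var}(k_0)\le4n$.

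Let $w=\mathbb E[k_0]/n=W_{n-1}(y)/W_n(y)$. The identity $\mathbb E[D]=0$ now reads
$$
3w^2+2w=1-(y/n)^2+O(1/n).
$$
Thus $3w=\sqrt{4-3(y/n)^2}-1+O(1/n)$, and (17) completes the proof. ∎

### A.2. The stochastic convolution

We show that $\mathbb P(\mathcal G^c)\le N^{-10}$. We use the martingale Bernstein inequality [6, 19]: a martingale started at zero, with jumps bounded by $b$ and predictable bracket bounded by $v$, exceeds $\lambda$ in absolute value with probability at most $2\exp(-\lambda^2/(2v+2b\lambda))$.

The kernel $P_t=e^{t\Delta}$ is that of a reflected simple random walk, so $P_t(i,j)\le C(1+t)^{-1/2}$ for $t\le N^2$. The martingales $M_j$ are mutually orthogonal. For fixed $i$, $p$ and $t\le T$, the variable $Z_i^p(t)$ is therefore the terminal value of a martingale with jumps at most $2$ and bracket at most
$$
4\int_0^t\sum_jP_{t'}(i,j)^2\,dt'\le C\sqrt T .
$$
It follows that $\mathbb P(|Z_i^p(t)|>\zeta/2)\le2e^{-c\log^2N}$. We take a union bound over $i$, $p$ and the integer times $t\le T$.

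Outside an event of superpolynomially small probability, no monomer is updated more than $\log^2N$ times between two consecutive integer times in $[0,T+1]$. For $t'\le1$ we have $P_{t'}(i,j)\le eP_1(i,j)$. Consequently, for $t\le T$,
$$
\max_{i,p}|Z_i^p(t)|\le\max_{i,p}|Z_i^p(\lfloor t\rfloor)|+C\log^2N\le\zeta-2 ,
$$
which is the required bound. ∎
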